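\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{{\bf H}}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title{A short proof of rigidity for mean curvature flow solitons in warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Two classical conditions force a Euclidean self-shrinker of polynomial volume growth to be a generalized cylinder. One is mean convexity, studied by Huisken \cite{Hu} and by Colding and Minicozzi \cite{CM}. The other is a sharp bound on the second fundamental form, studied by Le and Sesum \cite{LS} and by Cao and Li \cite{CL}. Al\'\i as, de Lira and Rigoli \cite{ALR} carried both phenomena over to a warped product $\bar M=I\times_hP$, with metric ${\rm d}t^2+h^2(t)g_0$ and closed conformal field $X=h(t)\partial_t$, by means of the following notion.

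\begin{definition}
Let $c\in\mathbb R$. We call an isometric immersion $\psi:M^m\to\bar M^{n+1}$ a \emph{soliton} for $X$ if its mean curvature vector $\HH={\rm tr}\,II$ satisfies
\[
\HH=c\,X^\perp .
\]
\end{definition}

Manifolds are connected and without boundary. Functions of $t$ are regarded as functions on $M$ through $\psi$, and $\eta$ denotes a primitive of $h$, so that $T=X^\top=\nabla\eta$. We write $B_r$ for the geodesic balls of $M$ about a fixed point.

The paper \cite{ALR} names Sections 8 and 9 as its core, without labelling one statement as the main theorem. We therefore prove the principal result of each of them.

The first is \cite[Theorem 8.4]{ALR}. There $M$ is complete, $P$ has constant curvature $\kappa\le\inf_M(h'^2-hh'')$, and
\begin{equation}\label{old1}
\inf_M\frac{\kappa-h'^2}{h^2}>-\infty,\qquad ch'+|II|^2\le0,\qquad \int_M|\HH|^2e^{c\eta}<+\infty .
\end{equation}
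The conclusion is that $\HH$ is parallel, and that $\HH\equiv0$ or $|II|^2\equiv-ch'$.

The second is \cite[Theorem 9.4]{ALR}, in the extended form given there after Theorem 9.5. Now $\bar M$ has constant curvature $\bar\kappa\ge0$, and $M$ is a complete hypersurface with Weingarten operator $A$. It is assumed that $H={\rm tr}\,A$ does not change sign and that
\begin{equation}\label{old2}
\Big(\int_{\partial B_r}|H|^{2-p}|A|^pe^{c\eta}\Big)^{-1}\notin L^1(+\infty)\quad\mbox{for some }p>1 .
\end{equation}
The conclusion is that $\nabla H\otimes A=H\nabla A$ if $\bar\kappa=0$, and that $M$ is minimal or totally umbilical if $\bar\kappa>0$.

In \cite{ALR} the two results have different proofs. The first rests on a long formula for $\Delta|\HH|^2$, the full curvature tensor of $\bar M$, a Bakry--\'Emery Ricci bound, Laplacian comparison and second order cut-off functions. The second rests on Simons' formula, Kato's inequality, a variant (stated without proof) of a vanishing theorem from \cite{PRS}, and a further formula for $\Delta(|A|^2/H^2)$. We know of no other proofs in this generality.

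Here both theorems come from one integration by parts for the operator
\begin{equation}\label{L}
L=\Delta+c\nabla_T+ch'+|II|^2 ,
\end{equation}
acting on functions, tensors and normal fields, with $\Delta={\rm tr}\,\nabla^2$. Indeed, the two geometric hypotheses play the same role. The bound on $II$ says that $v=1$ satisfies $Lv\le0$, and mean convexity provides the positive solution $v=H$. Given such a $v$, a section $s$ of moderate growth with $\langle s,Ls\rangle\ge0$ is $v$ times a parallel section. Of the tools listed above only Simons' formula remains, and we derive it in a few lines. Moreover, the first condition in (\ref{old1}) disappears, and $P$ needs only an upper curvature bound.

Several ingredients have Euclidean precedents. The Hessian of $\HH$ on a self-shrinker was computed in \cite{Hu} and, in any codimension, by Smoczyk \cite{Sm}. The tensor equation for $A$ is in \cite[Lemma 10.8]{CM}. The idea of integrating the equation for $A/H$ with weight $H^2$ is taken from Colding, Ilmanen and Minicozzi \cite[Section 4]{CIM}. The closest short treatment is that of Rimoldi \cite{Ri}, for self-shrinking hypersurfaces and an $L^2$ condition. It compares the scalars $|A|$ and $H$ by a quoted Liouville theorem and then needs the equality case of Kato's inequality. Related results for stable solitons, with hypotheses on the umbilicity tensor, are in \cite{IR} and \cite{CMR}. Our integral estimate is that of Yau's $L^p$ Liouville theorem \cite{Ya}, with growth conditions of the type in \cite{St}, \cite{RS}. What we add is the reduction of both theorems, for all $p>1$, to a single statement about sections, and the observation that the ambient curvature term need not be expanded: its sign follows from $\HH=c(X-T)$.

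\medskip

\noindent{\bf Plan of the paper.} Sections \ref{curv} and \ref{eqs} contain the local geometry, and Section \ref{liou} the integration by parts. The two main results are Theorems \ref{main1} and \ref{main2} in Section \ref{rig}. Section \ref{more}, which is not needed for them, treats three companion statements of \cite{ALR}. No result of \cite{ALR} is used.

\section{Curvature of warped product spaces}\label{curv}

Our sign convention makes $\langle\bar R(U,V)V,U\rangle$ the sectional curvature for orthonormal $U,V$. We subtract the radial curvature $-h''/h$ from $\bar R$ by setting
\[
E(U,V)W=\bar R(U,V)W+\frac{h''}{h}\big(\langle V,W\rangle U-\langle U,W\rangle V\big).
\]

\begin{lemma}\label{E}
We have $E(U,V)X=0$. If at $(t,y)\in\bar M$ all sectional curvatures of $P$ at $y$ satisfy
\begin{equation}\label{K}
K_P\le h'^2-hh'',
\end{equation}
then $\langle E(U,V)V,U\rangle\le0$ for all $U,V\in T_{(t,y)}\bar M$.
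\end{lemma}

\noindent\emph{Proof.} From $\bar\nabla_UX=h'U$ we get $\bar R(U,V)X=U(h')V-V(h')U$. Since $U(h')=(h''/h)\langle U,X\rangle$, this is the first claim. As $E$ has the symmetries of a curvature tensor, $\langle E(\cdot,\cdot)\cdot,\cdot\rangle$ vanishes when any entry is $X$. So for the second claim we may take $U,V$ orthonormal and tangent to the leaf $\{t\}\times P$. The leaf has curvature $K_P/h^2$ and is umbilical with principal curvature $h'/h$. By the Gauss equation, $\langle E(U,V)V,U\rangle=(K_P-h'^2+hh'')/h^2$. \hfill$\square$

\section{A fundamental elliptic equation}\label{eqs}

We denote by $\nabla$ all connections induced on $M$, including the normal one, by $A_\xi$ the Weingarten operator of a normal vector $\xi$, and by $\{e_i\}$ an orthonormal tangent frame. For a hypersurface with unit normal $N$ we put $A=A_N$, $\HH=HN$ and $\Phi=A-\frac Hm\Id$.

\begin{proposition}\label{eq}
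Let $\psi:M^m\to I\times_hP$ be a soliton for $X=h(t)\partial_t$.
\begin{itemize}
\item[{\rm(i)}] If {\rm(\ref{K})} holds along $\psi$, then $\langle\HH,L\HH\rangle\ge0$.
\item[{\rm(ii)}] If $\psi$ has codimension one and $\bar M$ has constant curvature $\bar\kappa$, then $LH=0$ and $L\Phi=m\bar\kappa\,\Phi$.
\end{itemize}
\end{proposition}

\noindent\emph{Proof.} The tangential and normal parts of $\bar\nabla_U(T+X^\perp)=h'U$ give
\begin{equation}\label{first}
\nabla_UT=h'U+A_{X^\perp}U,\qquad \nabla_U\HH=-c\,II(T,U).
\end{equation}
Differentiate the second equation, and insert the first together with the Codazzi equation
\[
(\nabla_TII)(U,V)-(\nabla_UII)(T,V)=(\bar R(T,U)V)^\perp=(E(T,U)V)^\perp .
\]
The result is
\begin{equation}\label{hess}
\nabla^2_{U,V}\HH+c(\nabla_TII)(U,V)+ch'II(U,V)+II(A_\HH U,V)=c\,(E(T,U)V)^\perp .
\end{equation}

(i) Take the trace of (\ref{hess}) and then the product with $\HH=c(X-T)$. By Lemma \ref{E} the values of $E$ are orthogonal to $X$, so
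\[
\langle\HH,L\HH\rangle=\big(|II|^2|\HH|^2-|A_\HH|^2\big)-c^2\sum_i\langle E(T,e_i)e_i,T\rangle .
\]
The bracket is non-negative by the Cauchy--Schwarz inequality, and the sum is non-positive by Lemma \ref{E}.

(ii) Now $E=0$, and (\ref{hess}) reads
\begin{equation}\label{hess1}
\nabla^2H+c\nabla_TA+ch'A+HA^2=0 .
\end{equation}
The Codazzi equation, the Ricci identity and the Gauss equation for the curvature $R$ of $M$ give Simons' formula \cite{Si}:
\begin{align*}
(\Delta A)U&=\sum_i(\nabla^2_{e_i,U}A)e_i
=\nabla_U\nabla H+\sum_i\big(R(e_i,U)Ae_i-AR(e_i,U)e_i\big)\\
&=\big(\nabla^2H+HA^2-|A|^2A+m\bar\kappa\,\Phi\big)U .
\end{align*}
With (\ref{hess1}) this says $LA=m\bar\kappa\,\Phi$. The trace and the trace-free part are the two claims. \hfill$\square$

\section{A Liouville theorem for sections}\label{liou}

For a function $a\ge0$, the condition $1/a\notin L^1(+\infty)$ means that $\int_R^\infty{\rm d}r/a=+\infty$ for every $R>0$, with $1/0=+\infty$. It holds whenever $a$ is integrable, because $a+1/a\ge2$.

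\begin{lemma}\label{key}
Let $M$ be complete and let $s$ be a smooth section of a Riemannian vector bundle over $M$ with a metric connection. Let $v>0$ be a smooth function, and suppose that
\begin{equation}\label{signs}
\langle s,Ls\rangle\ge0,\qquad Lv\le0 .
\end{equation}
If, for some $p>1$, the function $a(r)=\int_{\partial B_r}v^{2-p}|s|^pe^{c\eta}$ satisfies $1/a\notin L^1(+\infty)$, then
\begin{equation}\label{concl}
\nabla(s/v)\equiv0,\qquad\langle s,Ls\rangle\equiv0,\qquad|s|^2Lv\equiv0 .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Put $\sigma=s/v$ and $w=v^2e^{c\eta}$. The divergence of $w\nabla\sigma=e^{c\eta}(v\nabla s-{\rm d}v\otimes s)$ is $e^{c\eta}(vLs-sLv)$. Hence
\begin{equation}\label{wr}
\langle\sigma,{\rm div}(w\nabla\sigma)\rangle=e^{c\eta}\Big(\langle s,Ls\rangle-|s|^2\frac{Lv}{v}\Big)\ge0 ,
\end{equation}
and it suffices to prove that $\nabla\sigma\equiv0$.

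For $\varepsilon>0$ let $\rho=(|\sigma|^2+\varepsilon)^{1/2}$, so that $|\nabla\rho|\le|\nabla\sigma|$. Let $\chi\ge0$ be Lipschitz with compact support. Multiplying (\ref{wr}) by $\chi^2\rho^{p-2}$ and integrating by parts, we find
\[
\int\chi^2\rho^{p-2}\big(|\nabla\sigma|^2+(p-2)|\nabla\rho|^2\big)w\le2\int\chi\rho^{p-1}|\nabla\sigma||\nabla\chi|\,w .
\]
The bracket is at least $\theta|\nabla\sigma|^2$, where $\theta=\min\{1,p-1\}$. The Cauchy--Schwarz inequality, followed by Fatou's lemma as $\varepsilon\to0$, yields
\begin{equation}\label{cacc}
\theta^2\int_{\{\sigma\ne0\}}\chi^2|\sigma|^{p-2}|\nabla\sigma|^2w\le4\int|\sigma|^p|\nabla\chi|^2w .
\end{equation}
Given $0<R<S$ and $\delta>0$, set $J=\int_R^S{\rm d}r/(a+\delta)$. Choose the radial function $\chi$ equal to $1$ on $B_R$, to $0$ outside $B_S$, and with $\chi'=-1/(J(a+\delta))$ in between. Its support is compact by completeness. By the coarea formula the last integral in (\ref{cacc}) is
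\[
\frac1{J^2}\int_R^S\frac{a\,{\rm d}r}{(a+\delta)^2}\le\frac1J ,
\]
and $J\to+\infty$ as $\delta\to0$ and $S\to+\infty$, by monotone convergence. Since $R$ is arbitrary, $\nabla\sigma=0$ on $\{\sigma\neq0\}$, and so on its closure. On the remaining open set $\sigma$ vanishes identically. \hfill$\square$

\section{The rigidity results}\label{rig}

We first take $v=1$.

\begin{theorem}\label{main1}
Let $\psi:M^m\to I\times_hP$ be a complete soliton for $X=h(t)\partial_t$, of any codimension. Assume that {\rm(\ref{K})} holds along $\psi$ and that $ch'+|II|^2\le0$. Suppose that $|\HH|\in L^2(M,e^{c\eta}{\rm d}M)$ or, more generally, that
\[
\Big(\int_{\partial B_r}|\HH|^pe^{c\eta}\Big)^{-1}\notin L^1(+\infty)\quad\mbox{for some }p>1 .
\]
Then $\HH$ is parallel, and either $\HH\equiv0$ or $|II|^2\equiv-ch'$.
\end{theorem}

\noindent\emph{Proof.} We have $L1=ch'+|II|^2\le0$, and $\langle\HH,L\HH\rangle\ge0$ by Proposition \ref{eq}(i). Lemma \ref{key} with $s=\HH$ and $v=1$ shows that $\HH$ is parallel, hence of constant length, and that $|\HH|^2(ch'+|II|^2)\equiv0$. \hfill$\square$

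\begin{remark}
This contains {\rm\cite[Theorem 8.4]{ALR}}. It also avoids a difficulty in the proof given in the version cited. There an upper bound for the weighted Laplacian of a cut-off $\alpha(r)$ is inferred from an upper bound for that of $r$, whereas a lower bound is needed where $\alpha'<0$.
\end{remark}

Next we take $v=H$.

\begin{theorem}\label{main2}
Let $\bar M^{m+1}=I\times_hP$ have constant curvature $\bar\kappa\ge0$. Let $\psi:M^m\to\bar M$ be a complete soliton for $X=h(t)\partial_t$, with a unit normal field for which $H$ does not change sign. Then either $H\equiv0$ or $H$ has no zeros. In the second case, suppose that
\begin{equation}\label{new2}
\Big(\int_{\partial B_r}|H|^{2-p}|\Phi|^pe^{c\eta}\Big)^{-1}\notin L^1(+\infty)\quad\mbox{for some }p>1 .
\end{equation}
Then $\nabla H\otimes A=H\nabla A$. If $\bar\kappa>0$, then $\psi$ is totally umbilical, and so $H$ is constant when $m\ge2$.
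\end{theorem}

\noindent\emph{Proof.} Choose the normal so that $H\ge0$. By Proposition \ref{eq}(ii),
\[
\Delta H+c\nabla_TH+\min\{ch'+|A|^2,0\}H\le LH=0 .
\]
By the strong maximum principle \cite[Theorem 3.5]{GT}, a non-negative solution of this inequality is either positive or identically zero. Suppose that $H>0$. Since $\langle\Phi,L\Phi\rangle=m\bar\kappa|\Phi|^2\ge0$, Lemma \ref{key} applies to $s=\Phi$ and $v=H$. It gives
\[
H\nabla A-\nabla H\otimes A=H^2\nabla(\Phi/H)=0,\qquad\bar\kappa\,|\Phi|^2=0 .
\]
Finally, if $\Phi\equiv0$, the Codazzi equation gives $\nabla H={\rm div}A=\frac1m\nabla H$. \hfill$\square$

\medskip

Since $|\Phi|\le|A|$, condition (\ref{old2}) implies (\ref{new2}). Also, $\nabla H\otimes A=H\nabla A$ holds trivially when $H\equiv0$. Thus Theorem \ref{main2} contains \cite[Theorem 9.4]{ALR} and its extension to all $p>1$.

\begin{remark}
The constancy of $H$ does require $m\ge2$, which is tacit in {\rm\cite{ALR}}. For a curve, {\rm(\ref{first})} says that $He^{c\eta}$ is constant. In $(0,\pi)\times_{\sin t}\mathbb S^1$, solve the soliton equation with $c\neq0$ and an initial direction neither parallel nor normal to $X$. Then $|H|$ is non-constant and lies between two positive constants. The curve is complete because $|H|\le|c|\sin t$ keeps it away from the poles, and it satisfies {\rm(\ref{old2})}.
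\end{remark}

\section{Further applications}\label{more}

Theorems 8.5, 9.2 and 9.3 of \cite{ALR} replace the integral condition by compactness or by conditions at infinity. They can be read off from the same identities. With $\sigma$ and $w$ as in Section \ref{liou}, set $D=w^{-1}{\rm div}(w\nabla\,\cdot\,)$. Then (\ref{wr}) becomes
\begin{equation}\label{boch}
\frac12D|\sigma|^2=|\nabla\sigma|^2+\frac1{v^2}\Big(\langle s,Ls\rangle-|s|^2\frac{Lv}v\Big).
\end{equation}
The next lemma is Khas'minskii's classical barrier argument.

\begin{lemma}\label{kh}
Suppose that $u=|\sigma|^2$ is bounded and that {\rm(\ref{signs})} holds on a non-empty set $\{u>\gamma\}$. Suppose also that there is a smooth function $b$, tending to $+\infty$ at infinity, with $Db<0$ outside a compact set $K$. Then {\rm(\ref{concl})} holds on $M$.
\end{lemma}

\noindent\emph{Proof.} We may assume $b\ge0$. If $u$ does not attain its supremum, then for small $\varepsilon>0$ the maximum of $u-\varepsilon b$ exceeds both $\gamma$ and $\max_Ku$. It is therefore attained in $\{u>\gamma\}\setminus K$. But there $D(u-\varepsilon b)>0$ by (\ref{boch}), a contradiction. So $u$ has a maximum, and it is constant by the strong maximum principle. Hence $\{u>\gamma\}=M$, and every term in (\ref{boch}) vanishes. \hfill$\square$

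\medskip

Barriers are supplied by the trace of the first equation in (\ref{first}), which gives
\begin{equation}\label{zeta}
\Delta\eta+c|\nabla\eta|^2=mh'+ch^2=:\zeta .
\end{equation}

\begin{corollary}\label{c1}
In Theorem \ref{main2}, condition {\rm(\ref{new2})} may be replaced by the following: $|A|/|H|$ is bounded and, at infinity in $M$,
\[
\frac{\eta}{|H|}\to+\infty,\qquad\limsup\frac{\zeta}{|H|}<+\infty,\qquad\limsup\,(ch'+|A|^2)<0 .
\]
\end{corollary}

\noindent\emph{Proof.} Take $s=\Phi$, $v=H>0$ and $b=\eta/H$. From $LH=0$ and (\ref{zeta}) we get $Db=L\eta/H=\zeta/H+(ch'+|A|^2)b\to-\infty$. So Lemma \ref{kh} applies with $\gamma=-1$. \hfill$\square$

\begin{corollary}\label{c2}
Let $\psi$ be a soliton along which {\rm(\ref{K})} holds, with $\eta\to+\infty$ at infinity and $\zeta<0$ outside a compact set. Suppose that, on a non-empty set $\Omega_\gamma=\{|\HH|^2>\gamma\}$, the function $|II|$ is bounded and $|II|^2\le-ch'$. Then the conclusion of Theorem \ref{main1} holds.
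\end{corollary}

\noindent\emph{Proof.} Use Lemma \ref{kh} with $s=\HH$, $v=1$ and $b=\eta$. \hfill$\square$

\begin{remark}
Corollary \ref{c1} is {\rm\cite[Theorem 9.3]{ALR}}. Corollary \ref{c2} gives {\rm\cite[Theorem 8.5]{ALR}} under the pointwise bound that its proof uses. The statement there displays the weaker bound $|II|^2\le\sup_{\Omega_\gamma}(-ch')$, about which we make no claim.
\end{remark}

We close with the compact case, \cite[Theorem 9.2]{ALR}.

\begin{corollary}
Let $\bar M^{m+1}$, $m\ge2$, be any manifold of constant curvature $\bar\kappa\ge0$ with a field $X$ such that $\bar\nabla X=\varphi\,\Id$. Let $M^m$ be a compact soliton for $X$, with a unit normal field for which $H$ does not change sign. If $\bar\kappa>0$, then $M$ is minimal or totally umbilical. If $\bar\kappa=0$ and $\varphi$ does not change sign on $M$, then $H$ is constant.
\end{corollary}

\noindent\emph{Proof.} Equations (\ref{first}), (\ref{hess1}) and Proposition \ref{eq}(ii) hold with $\varphi$ in place of $h'$, by the same computation. So does (\ref{boch}), since $T$ is locally a gradient. As before we may assume $H>0$. The strong maximum principle applied to (\ref{boch}), with $s=\Phi$ and $v=H$, shows that $\bar\kappa\,\Phi=0$ and that $\Pi=A/H$ is parallel.

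Let $\bar\kappa=0$ and suppose that $\nabla H\ne0$ at some point. The Codazzi equation reads $U(H)\Pi V=V(H)\Pi U$, so $\Pi$ has rank one there. Being symmetric, parallel and of trace one, $\Pi$ is everywhere the orthogonal projection onto a line. Now (\ref{first}) gives ${\rm div}(T-\Pi T)=(m-1)\varphi$, and integration forces $\varphi\equiv0$. But then $c\,{\rm div}\,T=H^2>0$, which is impossible on a compact manifold. \hfill$\square$

\end{document}
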